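\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\oP}{\overline{\mathbb P}}
\newcommand{\pr}{{\mathrm{Pr}}}

\title{A composite version of Ville's theorem using martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

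\begin{document}
\maketitle

\begin{abstract}
Ruf, Larsson, Koolen and Ramdas extended Ville's theorem to families of probability measures by replacing martingales with e-processes. We show that martingales can be restored in the basic models of statistics, provided they may be randomized and need only be martingales in their own filtration. Consider the exchangeable laws or the stationary laws on an arbitrary observation space, or the laws invariant under any set of continuous maps of a finite-alphabet sequence space. In each case, an event has inverse capital measure zero if and only if a single nonnegative martingale explodes, with probability one, on every sequence in the event. For arbitrary families of i.i.d.\ laws the same holds with supermartingales. In particular, Birkhoff's ergodic theorem has a martingale witness. For i.i.d.\ and exchangeable hypotheses nothing is lost at positive levels either: every level-$\alpha$ sequential test is matched on every sequence, up to an arbitrarily small probability, by thresholding such a process at $1/\alpha$. For an invariance hypothesis on a finite alphabet, this is possible if and only if the ergodic laws form a closed set. For the shift action of a countable group, it is possible exactly when the group has Kazhdan's property~(T).
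\end{abstract}

\section{Introduction}

Ville \cite{ville} proved that the nullsets of a probability measure $\P$ are the events on which a gambler, playing a fair game without borrowing, can become infinitely rich. In other words,
\begin{quote}
$\P(A)=0$ exactly when some nonnegative $\P$-martingale with initial value one tends to infinity at every point of $A$.
\end{quote}
A companion statement at positive levels says that every level-$\alpha$ sequential test of $\P$ can be obtained by waiting for such a martingale to reach $1/\alpha$; see \cite{admissible}.

Statistical hypotheses usually consist of a whole family $\Pcal$ of laws. Ruf, Larsson, Koolen and Ramdas \cite{rlkr} extended Ville's theorem to this setting. They introduced the \emph{inverse capital measure}
\[
\nu(A)=\inf_{\tau\colon A\subseteq\{\tau<\infty\}}\ \sup_{\P\in\Pcal}\P(\tau<\infty),
\]
where $\tau$ ranges over stopping times. They showed that $\nu(A)=0$ if and only if some \emph{e-process} explodes on $A$. An e-process is a nonnegative adapted process whose expectation at every stopping time is at most one under every $\P\in\Pcal$. Unlike Ville's martingale, it need not be the wealth of one gambler in one game. In the filtration of the data this cannot be helped: already for coin tossing with unknown bias, every supermartingale is nonincreasing \cite{exch}. Understanding when supermartingales suffice is one of the directions pointed to at the end of \cite{rlkr}.

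Vovk's conformal martingales \cite{vovk,forgetting} avoid this obstruction in a different way. They use external randomization, and they are martingales only in a filtration smaller than that of the data. They still satisfy Ville's inequality. How much can be achieved by reducing the filtration, compared with using e-processes, is listed as an open question in the survey \cite[Section~8.2]{survey}.

The closest results are the following. For binary data and a finite horizon, Vovk \cite{vovk} showed that conformal martingales recover upper i.i.d.\ probabilities up to factors polynomial in the horizon. He also raised the problem of going beyond binary data and finite horizons. For an i.i.d.\ null and \emph{i.i.d.\ alternatives}, supermartingales that bet on blocks achieve the optimal growth rate (Ram and Ramdas \cite{growth}), and have power one whenever any test does (Ramdas \cite{complete}). These last results hold almost surely under such alternatives, and do not address individual sequences. In the opposite direction, Choe and Ramdas \cite{choe} showed how to lift evidence from a reduced filtration to the filtration of the data.

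\paragraph{Our contributions.}
We prove both parts of Ville's theorem, sequence by sequence, with martingales in place of e-processes. Call a randomized nonnegative process starting at one a \emph{reduced martingale} if it is a martingale in its own filtration under every $\P\in\Pcal$. For exchangeability, stationarity and other hypotheses of invariance, Theorem~\ref{T_null} shows that
\begin{quote}
$\nu(A)=0$ if and only if there is a reduced martingale which, for every $\omega\in A$, tends to infinity with probability one over the randomization.
\end{quote}
For arbitrary families of i.i.d.\ laws the same holds with a supermartingale.

The difficulty is that a gambler who bets on a test $\tau$ must pay for each event $\{\tau=n\}$ separately. The sum $\sum_n\sup_\P\P(\tau=n)$ of the worst-case prices can be infinite however small the level of the test is. So the price has to depend on the data. But the gambler's wealth then reveals information about the data, and later bets must remain fair given this information. Our constructions pay by lottery. The data determine only the probability of a payment of fixed size, so that little is revealed.

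Our main results are as follows.
\begin{itemize}
\item A martingale characterization of $\nu$-nullsets (Theorem~\ref{T_null}). It yields a supermartingale witness for the composite strong law of \cite{rlkr}, and a martingale witness for the ergodic theorem. Some assumption on $\Pcal$ is needed, since the first Borel--Cantelli lemma has no supermartingale witness (Proposition~\ref{P_BC}).
\item A complete class theorem for i.i.d.\ and exchangeable hypotheses (Theorem~\ref{T_complete} and Corollary~\ref{C_price}). It holds on any observation space, over an infinite horizon and against all alternatives at once. It identifies $\nu(A)$ with a martingale price for every $A$.
\item A necessary and sufficient condition for this complete class property under an invariance hypothesis on a finite alphabet: the ergodic laws must form a closed set (Theorem~\ref{T_dichotomy}).
\end{itemize}

Our martingales may cross the threshold much later than the given test stops, and we do not bound this delay. The results, like Ville's, concern what a gambler can achieve eventually.

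Several ideas come from other areas. For a single computable measure, martingales in their own filtration were studied by Hitchcock and Lutz \cite{hl}. Merkle, Mihailovi\'c and Slaman \cite{mms} proved that they characterize Martin-L\"of randomness. Restarting with a test of much smaller level after each round, as we do in Theorem~\ref{T_null}, follows their strategy. Randomized strategies in that setting appear in \cite{buss}. The small unconditional lottery probabilities that we use play the role of the noise in randomized response \cite{warner}. For stationary laws, Lemma~\ref{L_transfer} is a relative of the Ma\~n\'e--Conze--Guivarc'h lemma of ergodic optimization; see \cite{jenkinson}.

\section{Reduced martingales and transfers}

Let $(\Omega,\Fcal,(\Fcal_t)_{t\in\N_0})$ be a filtered measurable space with $\Fcal=\sigma(\bigcup_t\Fcal_t)$, and let $\Pcal$ be a nonempty family of probability measures on $\Fcal$. Write $\Bcal$ for the space of bounded functions that are $\Fcal_t$-measurable for some $t$, with the supremum norm. Sequence spaces always carry the filtration of the coordinates $X_1,X_2,\dots$

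\subsection{Reduced martingales}

Randomization is provided by an independent uniform variable $u\in[0,1)$, which can be split into countably many independent ones. We write $\oP$ for the product of $\P$ with Lebesgue measure. We write $\pr_\omega$ for probability over $u$ when the data $\omega$ are fixed.

\begin{definition}
A \emph{reduced (super)martingale} for $\Pcal$ is a sequence of functions $M_t\colon\Omega\times[0,1)\to[0,\infty)$, $t\in\N_0$, with the following properties: $M_0=1$; each $M_t$ is measurable for the product of $\Fcal_t$ and the Borel sets; and for every $\P\in\Pcal$, the process $M$ is a $\oP$-(super)martingale in the filtration $\sigma(M_0,\dots,M_t)$.
\end{definition}

By the tower property, it is enough to check the (super)martingale property in any filtration to which $M$ is adapted. If each $M_t$ is bounded, the supermartingale property under $\oP$ says that $\E_\P[h]\le0$ for all functions
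\begin{equation}\label{eq_h}
h(\omega)=\int_0^1\big((M_{t+1}-M_t)\bm1_G\big)(\omega,u)\,du,\qquad G\in\sigma(M_0,\dots,M_t),
\end{equation}
and the martingale property says that $\E_\P[h]=0$. These functions belong to $\Bcal$.

The easy half of Ville's theorem holds for every family $\Pcal$.

\begin{lemma}\label{L_easy}
Let $M$ be a reduced supermartingale, let $A\subseteq\Omega$, and let $\alpha,p\in(0,1]$. If $\pr_\omega(M_t\ge1/\alpha\text{ for some }t)\ge p$ for all $\omega\in A$, then $\nu(A)\le\alpha/p$.
\end{lemma}

\begin{proof}
For $q\in(0,p)$, let $\tau(\omega)$ be the first $t$ with $\pr_\omega(\max_{s\le t}M_s\ge1/\alpha)>q$. By Fubini's theorem this is a stopping time, and it is finite on $A$. Ville's inequality gives $q\,\P(\tau<\infty)\le\oP(\sup_tM_t\ge1/\alpha)\le\alpha$ for $\P\in\Pcal$. Let $q\uparrow p$.
\end{proof}

\subsection{Symmetric families and estimable families}

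Let $\Gamma$ be a set of measurable maps $T\colon\Omega\to\Omega$ such that $f\circ T\in\Bcal$ for all $f\in\Bcal$. A linear functional $\mu$ on $\Bcal$ is \emph{invariant} if $\mu(f\circ T)=\mu(f)$ for all $f\in\Bcal$ and $T\in\Gamma$.

\begin{definition}
The family $\Pcal$ is \emph{symmetric} if, for some such $\Gamma$, its members are invariant and the following holds for every $f\in\Bcal$:
\begin{equation}\label{eq_rich}
\text{if $\E_\P[f]\le0$ for all $\P\in\Pcal$, then $\mu(f)\le0$ for all positive invariant $\mu$.}
\end{equation}
\end{definition}

\begin{example}[Exchangeability]\label{ex_exch}
Let $\Omega=\mathsf X^\N$ for an arbitrary measurable space $\mathsf X$, and let $\Gamma$ consist of the permutations of finitely many coordinates. The family of all i.i.d.\ laws is symmetric, and hence so is the family of all exchangeable laws.

To see this, let $f$ depend on the first $t$ coordinates and have nonpositive mean under all i.i.d.\ laws. For $n\ge t$, let $f_n$ be the average of $f\circ T$ over the permutations $T$ of the first $n$ coordinates. Then $f_n(\omega)$ is the mean of $f$ under sampling without replacement from $\omega_1,\dots,\omega_n$. Sampling with replacement is i.i.d., and repeats an index with probability at most $t^2/(2n)$. Thus $f_n\le t^2\|f\|/n$. Since $\mu(f)=\mu(f_n)$ for invariant $\mu$, we obtain \eqref{eq_rich}.
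\end{example}

\begin{example}[Stationarity]\label{ex_stat}
On the same space, let $\Gamma$ consist of the shift $T$. The family of all stationary laws is symmetric. Indeed, let $f$ depend on the first $t$ coordinates and have nonpositive mean under all stationary laws. Set $f_n=\frac1n\sum_{i=0}^{n-1}f\circ T^i$. If $\omega'$ repeats $\omega_1,\dots,\omega_n$ periodically, then $f_n(\omega')$ is the mean of $f$ under a stationary law. Hence $f_n(\omega)\le f_n(\omega')+2t\|f\|/n\le2t\|f\|/n$, and \eqref{eq_rich} follows as before.
\end{example}

\begin{example}[Invariance on a finite alphabet]\label{ex_finite}
Let $\mathsf X$ be finite and let $\Gamma$ be any set of continuous maps of $\mathsf X^\N$ to itself. Let $\Pcal_\Gamma$ be the set of invariant laws, which we assume to be nonempty. Here $\Bcal$ consists of the continuous functions with finite range, and every positive functional on $\Bcal$ is a measure. So $\Pcal_\Gamma$ is symmetric. It is convex and weakly compact, and we call its extreme points \emph{ergodic}. By the Krein--Milman theorem, the ergodic laws also form a symmetric family.
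\end{example}

Every bounded linear functional $\mu$ on $\Bcal$ is a difference $\mu^+-\mu^-$ of positive ones, where
\[
\mu^+(g)=\sup\{\mu(c)\colon c\in\Bcal,\ 0\le c\le g\},\qquad g\ge0.
\]
In Example~\ref{ex_finite} this is the Jordan decomposition of a signed measure. The fact about symmetry that we need is that
\begin{equation}\label{eq_lattice}
\text{if $\mu$ is invariant, then so are $\mu^+$ and $\mu^-$.}
\end{equation}
Indeed, $0\le c\le g$ implies $0\le c\circ T\le g\circ T$, so $\mu^+(g\circ T)\ge\mu^+(g)$. The same inequality for $\|g\|-g$ gives equality. In particular, the minimum $\mu\wedge\mu'=\mu-(\mu-\mu')^+$ of two invariant measures is invariant.

Our second kind of family needs no symmetry.

\begin{definition}
The family $\Pcal$ is \emph{estimable} if for all $f\in\Bcal$ and $\delta>0$ there is $\hat f\in\Bcal$ such that $\P(|\hat f-\E_\P[f]|>\delta)\le\delta$ for all $\P\in\Pcal$.
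\end{definition}

By truncation and uniform continuity, one can then estimate in the same sense any continuous function of finitely many expectations.

\begin{lemma}\label{L_estimable}
\begin{enumerate}
\item Every family of i.i.d.\ laws is estimable.
\item In the setting of Example~\ref{ex_finite}, every compact set $\Kcal$ of ergodic laws is estimable.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, average $f$ over many disjoint blocks and use Chebyshev's inequality.

For the second we use Choquet's theorem \cite[Sections~3 and~10]{phelps}: if a metrizable compact convex set is the base of a lattice cone, then each of its points is the barycenter of a unique probability measure on its extreme points. By \eqref{eq_lattice} this applies to $\Pcal_\Gamma$.

Assume $0\le f\le1$ and fix $n\in\N$. For $1\le i\le n$, consider the disjoint compact sets
\[
\Kcal_i^-=\{\P\in\Kcal\colon\E_\P[f]\le(i-1)/n\},\qquad \Kcal_i^+=\{\P\in\Kcal\colon\E_\P[f]\ge i/n\}.
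\]
Let $\Q^\pm$ belong to their closed convex hulls, so that $\Q^\pm$ is represented by a measure on $\Kcal_i^\pm$. By uniqueness, the measure representing $\Q^-\wedge\Q^+$ is dominated by both of these measures, and therefore vanishes. Thus $\Q^-$ and $\Q^+$ are mutually singular.

Consequently, for each such pair, the supremum of $\E_{\Q^+}[\chi]-\E_{\Q^-}[\chi]$ over $\chi\in\Bcal$ with $0\le\chi\le1$ equals one. The pairs form a compact convex set, so the minimax theorem yields one such $\chi_i$ whose mean is at most $1/n$ on $\Kcal_i^-$ and at least $1-1/n$ on $\Kcal_i^+$. (If one of the two sets is empty, take a constant.) Each $\P\in\Kcal$ lies in $\Kcal_i^-\cup\Kcal_i^+$ for all but at most one $i$. Hence $\hat f=\frac1n\sum_i\chi_i$ satisfies $\E_\P|\hat f-\E_\P[f]|\le3/n$.
\end{proof}

\subsection{Transfers}

Think of $f$ as a prize to be financed and of $g$ as the funds available at each $\omega$. The following property says that if the funds suffice on average, then the cost can be charged to them with almost no overdraft and almost no waste.

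\begin{definition}
The family $\Pcal$ \emph{admits transfers} if the following holds. Whenever $\delta>0$ and $f,g\in\Bcal$ satisfy $g\ge0$ and $0\le\E_\P[f]\le\E_\P[g]$ for all $\P\in\Pcal$, there is $c\in\Bcal$ with
\begin{equation}\label{eq_transfer}
-\delta\le c\le g+\delta\qquad\text{and}\qquad 0\le\E_\P[c-f]\le\delta\quad\text{for all }\P\in\Pcal.
\end{equation}
It admits \emph{exact transfers} if $c$ can always be chosen with $\E_\P[c-f]=0$ for all $\P\in\Pcal$.
\end{definition}

\begin{lemma}\label{L_transfer}
Symmetric families admit exact transfers. Estimable families admit transfers.
\end{lemma}

\begin{proof}
Let $\Pcal$ be symmetric, and let $\mathcal N$ be the linear span of the functions $h-h\circ T$ with $h\in\Bcal$ and $T\in\Gamma$. Its elements have mean zero under every $\P\in\Pcal$. It therefore suffices to show that $f+\mathcal N$ meets the convex set $J=\{c\in\Bcal\colon-\delta\le c\le g+\delta\}$.

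Suppose it does not. Since $J$ has nonempty interior, the Hahn--Banach theorem gives a bounded functional $\mu\ne0$ that vanishes on $\mathcal N$ and satisfies
\[
\mu(f)\ge\sup_{c\in J}\mu(c)=\mu^+(g)+\delta\big(\mu^+(1)+\mu^-(1)\big)>\mu^+(g).
\]
By \eqref{eq_lattice}, both $\mu^+$ and $\mu^-$ are invariant. So \eqref{eq_rich} gives $\mu^+(f)\le\mu^+(g)$ and $\mu^-(f)\ge0$. Thus $\mu(f)\le\mu^+(g)$, a contradiction.

Now let $\Pcal$ be estimable. Put $g'=g+\delta/2$ and $r(\P)=\E_\P[f]/\E_\P[g']\in[0,1]$. The denominator is at least $\delta/2$, so there is a $[0,1]$-valued $\hat r\in\Bcal$ with $\E_\P|\hat r-r(\P)|\le\delta/(2\|g'\|)$ for all $\P\in\Pcal$. Then $c=g'\hat r+\delta/2$ satisfies \eqref{eq_transfer}.
\end{proof}

\section{A martingale characterization of nullsets}

\subsection{Statement and proof of the characterization}

\begin{theorem}\label{T_null}
Suppose that $\Pcal$ admits transfers, and let $A\subseteq\Omega$ be arbitrary. Then $\nu(A)=0$ if and only if there is a reduced supermartingale $M$ such that
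\begin{equation}\label{eq_witness}
\pr_\omega\Big(\lim_{t\to\infty}M_t=\infty\Big)=1\qquad\text{for every }\omega\in A.
\end{equation}
If $\Pcal$ admits exact transfers, then $M$ can be chosen to be a reduced martingale.

In particular, the supermartingale version holds for every family of i.i.d.\ laws, and the martingale version holds for the families in Examples~\ref{ex_exch}--\ref{ex_finite}.
\end{theorem}

We call a process satisfying \eqref{eq_witness} a \emph{witness} for $A$. Our witness proceeds in rounds, each of which multiplies the wealth by $3/2$ or by $1/2$. The next lemma constructs one round. In it, $L(\omega)$ is the probability, given the data, of the history seen before the round. The values $L_n^\pm(\omega)$ are the probabilities of that history followed by a gain, respectively a loss, at the $n$th opportunity.

\begin{lemma}\label{L_round}
Suppose that $\Pcal$ admits transfers and $\nu(A)=0$. Let $L\in\Bcal$ satisfy $\inf L>0$ and $L\le1$. Then there are $L_n^+,L_n^-\in\Bcal$, $n\in\N$, each with positive infimum, such that:
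\begin{enumerate}
\item\label{r1} $\sum_n(L_n^++L_n^-)\le L$, with equality on $A$;
\item\label{r2} $\sum_nL_n^+\ge\frac34L$ on $A$;
\item\label{r3} $\E_\P[L_n^+]\le\E_\P[L_n^-]$ for all $n\in\N$ and $\P\in\Pcal$, with equality if $\Pcal$ admits exact transfers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=(\inf L)/44$ and $\delta_n=\gamma2^{-n}$. Choose a stopping time $\tau\ge1$ that is finite on $A$ and satisfies $\P(\tau<\infty)\le\gamma$ for all $\P\in\Pcal$. Put $S_0=L/4-5\gamma\ge6\gamma$. For $n\ge1$, define recursively
\[
f_n=S_{n-1}\bm1_{\{\tau\le n\}}+\tfrac34L\bm1_{\{\tau=n\}},\qquad g_n=S_{n-1}\bm1_{\{\tau>n\}}.
\]
Let $c_n$ be a transfer for $(f_n,g_n,\delta_n)$, exact if $\Pcal$ admits exact transfers, and set
\[
L_n^+=f_n+2\delta_n,\qquad L_n^-=c_n+2\delta_n,\qquad S_n=g_n+\delta_n-c_n.
\]
As long as the transfers exist, \eqref{eq_transfer} gives $0\le S_n\le g_n+2\delta_n$ and $L_n^\pm\ge\delta_n$. Moreover, induction on $n$ gives
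\begin{equation}\label{eq_account}
L-\sum_{i\le n}(L_i^++L_i^-)=S_n+\tfrac34L\bm1_{\{\tau>n\}}+5\delta_n.
\end{equation}

We check that $c_n$ exists, given $c_1,\dots,c_{n-1}$. Since $f_n,g_n\ge0$, we only need $\E_\P[f_n]\le\E_\P[g_n]$. Let $i\le n$. On $\{\tau=i\}$ we have $f_i\le L\le1$ by \eqref{eq_account}. On $\{\tau<i\}$ we have $f_i=S_{i-1}\le2\delta_{i-1}$, and on $\{\tau>i\}$ we have $f_i=0$. Hence
\[
\sum_{i\le n}\E_\P[f_i]\le\P(\tau<\infty)+2\sum_{i\ge1}\delta_i\le3\gamma.
\]
Next, $g_i\ge S_{i-1}-f_i$ for $i\le n$, and \eqref{eq_transfer} gives $\E_\P[S_i]\ge\E_\P[g_i-f_i]$ for $i<n$. Applying these two inequalities in turn, we get
\[
\E_\P[g_n-f_n]\ge\E_\P[S_0]-2\sum_{i\le n}\E_\P[f_i]\ge0.
\]
So the recursion continues forever.

The right-hand side of \eqref{eq_account} is nonnegative, and is at most $7\delta_n$ on $\{\tau\le n\}$. This proves property~\ref{r1}. Property~\ref{r2} holds because $L_n^+\ge\frac34L$ on $\{\tau=n\}$. Property~\ref{r3} holds because $L_n^--L_n^+=c_n-f_n$.
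\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_null}]
If a witness exists, then $\nu(A)=0$ by Lemma~\ref{L_easy}. Suppose conversely that $\nu(A)=0$.

\textit{Step 1: a tree of histories.} Each node $v$ of the tree carries a function $L_v\in\Bcal$, a wealth $m_v$, and a time $t_v$ such that $L_v$ is $\Fcal_{t_v}$-measurable. At the root these are $1$, $1$ and $0$. Given $v$, apply Lemma~\ref{L_round} to $L_v$. Choose times $t_v<t_{v,1}<t_{v,2}<\cdots$ such that $L_n^+$ and $L_n^-$ are $\Fcal_{t_{v,n}}$-measurable. The children of $v$ are the nodes $(v,n,\pm)$, $n\in\N$, which carry the function $L_n^\pm$, the wealth $(1\pm\frac12)m_v$, and the time $t_{v,n}$.

For each $\omega$, assign to $v$ a half-open interval $I_v(\omega)$ of length $L_v(\omega)$. The root receives $[0,1)$. The intervals of the children of $v$ are laid end to end from the left endpoint of $I_v(\omega)$, in the order $(v,1,+),(v,1,-),(v,2,+),\dots$ They fit inside $I_v(\omega)$ by property~\ref{r1}. Because of this ordering, the endpoints of $I_v$ are $\Fcal_{t_v}$-measurable for every node $v$.

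Let $Z_t(\omega,u)$ be the deepest node $v$ with $t_v\le t$ and $u\in I_v(\omega)$, and set $M_t=m_{Z_t}$. Only finitely many nodes have $t_v\le t$, so $M_t$ is bounded and has the required measurability.

\textit{Step 2: the (super)martingale property.} The node $Z_{t-1}$ determines $Z_0,\dots,Z_{t-1}$. On $\{Z_{t-1}=v\}$ the process moves at time $t$ only if $t=t_{v,n}$ for some $n$. In that case it moves to $(v,n,\pm)$ exactly when $u\in I_{(v,n,\pm)}(\omega)$. Therefore
\[
\E_{\oP}\big[(M_t-M_{t-1})\bm1_{\{Z_{t-1}=v\}}\big]=\frac{m_v}2\,\E_\P\big[L_{(v,n,+)}-L_{(v,n,-)}\big].
\]
By property~\ref{r3} this is nonpositive, and it vanishes in the exact case. So $M$ is a (super)martingale in the filtration of $Z$, and hence in its own.

\textit{Step 3: explosion.} Fix $\omega\in A$. By property~\ref{r1}, the intervals of the children of any node $v$ partition $I_v(\omega)$. So $Z$ moves infinitely often. By property~\ref{r2}, each move is a gain with conditional $\pr_\omega$-probability at least $3/4$, given the earlier moves. The corresponding increments of $\log M$ are bounded, and their conditional means are at least
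\[
\tfrac34\log\tfrac32+\tfrac14\log\tfrac12=\tfrac14\log\tfrac{27}{16}>0.
\]
The strong law for bounded martingale differences now yields \eqref{eq_witness}.

The last assertion of the theorem follows from Lemmas~\ref{L_estimable} and~\ref{L_transfer}.
\end{proof}

\subsection{Witnesses for the strong law and the ergodic theorem}

Let $A_{\rm div}$ be the set of sequences whose averages $\frac1t\sum_{s\le t}X_s$ have no limit.

\begin{corollary}
\begin{enumerate}
\item Let $\Pcal$ be a family of integrable i.i.d.\ laws on $\R^\N$ under which $X_1-\E_\P[X_1]$ is uniformly integrable. Then $A_{\rm div}$ is witnessed by a reduced supermartingale.
\item On $[0,1]^\N$, the event $A_{\rm div}$ is witnessed by a single process that is a reduced martingale under every stationary law.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{T_null}, we only need $\nu(A_{\rm div})=0$. In the first case this is \cite[Theorem~4.3]{rlkr}.

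In the second case we use Bishop's inequality \cite{bishop}: for a stationary $[0,1]$-valued sequence and $0\le a<b\le1$, the expected number of upcrossings of $[a,b]$ by the averages is at most $1/(b-a)$. The time at which the $k$th upcrossing is completed is therefore finite with probability at most $1/(k(b-a))$. So the event of infinitely many upcrossings of $[a,b]$ is $\nu$-null. Take the union over rational $a<b$ and use the countable subadditivity of $\nu$ \cite[Lemma~2.1]{rlkr}.
\end{proof}

The strong law is the example used in \cite[Section~4.3]{rlkr} to show that supermartingales in the filtration of the data are insufficient. The corollary shows that this obstruction disappears once the filtration may be reduced.

\subsection{A family for which e-processes cannot be replaced}

The first Borel--Cantelli lemma gives an obstruction that persists in every filtration. Let $\Omega=\{0,1\}^\N$ and
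\[
\Pcal=\Big\{\P\colon\sum_{t\in\N}\P(X_t=1)\le1\Big\},\qquad A=\{X_t=1\text{ for infinitely many }t\}.
\]
The e-process $E_t=X_1+\dots+X_t$ explodes on $A$, so $\nu(A)=0$.

\begin{proposition}\label{P_BC}
For every reduced supermartingale $M$ for this family, there is $\omega\in A$ with $\pr_\omega(\lim_tM_t=\infty)=0$.
\end{proposition}

\begin{proof}
Let $m_t(\omega)=\int_0^1M_t(\omega,u)\,du$, and let $\bm0$ be the sequence of zeros. For each $\P\in\Pcal$, the mean $\E_\P[m_t]$ is nonincreasing in $t$. The point mass at $\bm0$ belongs to $\Pcal$. So the numbers $d_t=m_{t-1}(\bm0)-m_t(\bm0)$ are nonnegative and summable.

We claim that
\[
m_t(\omega)-m_{t-1}(\omega)\le E_t(\omega)\,d_t\qquad\text{for all $t$ and $\omega$.}
\]
This is clear if $j=E_t(\omega)$ is zero. Otherwise, let $\omega'$ agree with $\omega$ up to time $t$ and vanish afterwards. The law with mass $1/j$ at $\omega'$ and mass $1-1/j$ at $\bm0$ belongs to $\Pcal$, which gives the claim.

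Now let $\omega$ have its ones at times $t_1<t_2<\cdots$ chosen so that $\sum_{t\ge t_j}d_t\le2^{-j}$. Then $m_t(\omega)\le1+\sum_sE_s(\omega)d_s\le2$ for all $t$. Fatou's lemma completes the proof.
\end{proof}

\section{Positive levels and the completeness of martingale tests}

We now ask whether reduced martingales reproduce sequential tests at their exact level. A possibly randomized sequential test is described by the probability $\varphi(\omega)$ that it eventually rejects on the data $\omega$. Accordingly, a \emph{level-$\alpha$ test} is the limit $\varphi$ of a nondecreasing sequence of $[0,1]$-valued functions in $\Bcal$, subject to $\E_\P[\varphi]\le\alpha$ for all $\P\in\Pcal$. A stopping time $\tau$ corresponds to $\varphi=\bm1_{\{\tau<\infty\}}$.

\begin{definition}
\emph{(Super)martingale tests are complete} for $\Pcal$ if, for all $\alpha,\varepsilon\in(0,1)$ and every level-$\alpha$ test $\varphi$, there is a reduced (super)martingale $M$ with
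\begin{equation}\label{eq_complete}
\pr_\omega\big(M_t\ge1/\alpha\text{ for some }t\big)\ge\varphi(\omega)-\varepsilon\qquad\text{for every }\omega\in\Omega.
\end{equation}
\end{definition}

By Ville's inequality, thresholding $M$ at $1/\alpha$ is again a level-$\alpha$ test. By \eqref{eq_complete}, its power is at least that of $\varphi$ minus $\varepsilon$ against every alternative, whether i.i.d.\ or not.

\subsection{Completeness for estimable families}

\begin{theorem}\label{T_complete}
If $\Pcal$ is estimable, then supermartingale tests are complete. If $\Pcal$ also admits exact transfers, then martingale tests are complete. In both cases each $M_t$ can be taken to be bounded.
\end{theorem}

The gambler estimates the hazard rate of the test and pays it through many small lotteries. This is fair as long as the estimates on the remaining sequences are accurate. Sequences on which successive estimates disagree are so rare that the gambler can afford to win on them as well.

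\begin{proof}
Fix $\alpha$, $\varepsilon$ and $\varphi$.

\textit{Step 1: constants.} Let $H=-\log(1-\alpha)$ and $H'=-\log(1-(1-\varepsilon/2)\alpha)<H$. Choose $\theta>1$ with $\Delta=H-\theta^4H'>0$. Then choose $\kappa\in(0,\Delta/4]$ with $4\kappa H/\Delta^2\le\varepsilon/2$. Put
\[
\bar\rho=\min\{\theta-1,\ \kappa/(4\theta^3)\},\qquad\delta_n=2^{-n-1}.
\]
Finally, choose positive numbers $\eta_0,\eta_1,\dots$ with $\eta_n\le\eta_{n-1}/2$, so small that
\begin{gather}
\eta_0\le\varepsilon/2,\qquad4\theta^3\eta_0\le\Delta/8,\qquad(1-\eta_0)\Big(1-\frac{\eta_0}{1-\alpha}\Big)\ge\frac1\theta,\label{eq_eta0}\\
\sum_{n\ge1}\frac{5\theta^3\eta_n}{\kappa\delta_n}\le\log\theta,\qquad4\eta_{n-1}\le\kappa\theta^{-2}(1-\alpha)\,\delta_1\cdots\delta_n\quad(n\ge1).\label{eq_etan}
\end{gather}

By linear interpolation along a sequence increasing to $\varphi$, we find $w_n\in\Bcal$ with
\[
w_0=1,\qquad0\le w_{n-1}-w_n\le(1-\alpha)\bar\rho,\qquad\lim_nw_n=1-(1-\varepsilon/2)\varphi.
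\]
For $\P\in\Pcal$, write $s_n=\E_\P[w_n]\ge e^{-H'}\ge1-\alpha$ and $\rho_n=s_{n-1}/s_n-1$. These numbers depend on $\P$. Since $x\le(1+x)\log(1+x)$ for $x\ge0$, they satisfy
\begin{equation}\label{eq_rho}
0\le\rho_n\le\bar\rho,\qquad\sum_n\rho_n\le\theta\sum_n\log\frac{s_{n-1}}{s_n}\le\theta H'.
\end{equation}

\textit{Step 2: estimates.} For each $n\in\N$, choose $R^n_1,\dots,R^n_n\in\Bcal$ such that
\begin{equation}\label{eq_accurate}
\max_{i\le n}|R^n_i-\rho_i|\le\eta_n
\end{equation}
with probability at least $1-\eta_n$ under every $\P\in\Pcal$. In view of \eqref{eq_rho} we may assume that $0\le R_i^n\le\bar\rho$ and $\sum_{i\le n}R_i^n\le\theta H'$ everywhere. To arrange this, project a more accurate estimator onto the convex set defined by these constraints.

Let $C_0=C_1=\Omega$ and
\[
C_n=C_{n-1}\cap\Big\{\max_{i<n}|R^n_i-R^{n-1}_i|\le2\eta_{n-1}\Big\},\qquad n\ge2.
\]
Telescoping gives
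\begin{equation}\label{eq_consistent}
|R^i_i-R^n_i|\le4\eta_i\quad\text{on $C_n$, for all }i\le n.
\end{equation}
Define
\[
v_n=(1-\eta_0)w_n\bm1_{C_n}+\eta_n,\qquad b_n=\frac{\theta^3R^n_n}\kappa+\delta_n\in[\delta_n,\tfrac12].
\]
Then $v_0=1$ and $v_{n-1}-v_n\ge\eta_{n-1}/2$.

\textit{Step 3: the process.} Let $U_0,U_1,\dots$ be independent uniform variables obtained from $u$. Set
\[
\zeta=\inf\{n\ge1\colon U_0\ge v_n\},\qquad\beta_n=\bm1_{\{U_n<b_n\}}.
\]
Thus $\pr_\omega(\zeta>n)=v_n(\omega)$. For a binary word $h$, write $|h|$ for its number of ones, and put
\[
\pi_h=\prod_ib_i^{h_i}(1-b_i)^{1-h_i},\qquad z_h=(1-\alpha)(1+\kappa)^{|h|}.
\]
Call $h$ \emph{solvent} if $\kappa(|h|+1)\le H$. In that case $(1+\kappa)z_h\le1$.

Let $Y_0=\alpha$. At stage $n\ge1$, if $\zeta\ge n$ and $h=(\beta_1,\dots,\beta_{n-1})$ is solvent, set
\begin{equation}\label{eq_Y}
Y_n=\begin{cases}1,&\zeta=n,\\1-(1+\kappa\beta_n)z_h,&\zeta>n.\end{cases}
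\end{equation}
In all other cases set $Y_n=Y_{n-1}$. The process $Y$ is nonnegative.

For solvent $h\in\{0,1\}^{n-1}$, the event $G_h=\{\zeta\ge n,\ (\beta_1,\dots,\beta_{n-1})=h\}$ is an atom of $\sigma(Y_0,\dots,Y_{n-1})$, on which $Y_{n-1}=1-z_h$. Outside these atoms $Y_n=Y_{n-1}$. On them,
\begin{equation}\label{eq_drift}
\E_{\oP}\big[(Y_n-Y_{n-1})\bm1_{G_h}\big]=-z_h\,\E_\P[d_h],\qquad d_h=\kappa\pi_hb_nv_n-\pi_h(v_{n-1}-v_n).
\end{equation}

\textit{Step 4: the supermartingale property.} We show that
\begin{equation}\label{eq_dh}
\E_\P[d_h]\ge\eta_{n-1}\qquad\text{for all $\P\in\Pcal$ and $h\in\{0,1\}^{n-1}$.}
\end{equation}
Fix $\P$, and let $F$ be the part of $C_n$ on which \eqref{eq_accurate} holds. The event $F$ occurs if \eqref{eq_accurate} holds at all stages up to $n$. Within $C_{n-1}$, it occurs if \eqref{eq_accurate} holds at stages $n-1$ and $n$. Hence
\[
\P(F^c)\le\eta_0,\qquad\P(C_{n-1}\setminus F)\le2\eta_{n-1}.
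\]

Define constants $b_i^\circ$ and $\pi_h^\circ$ in the same way as $b_i$ and $\pi_h$, with $\rho_i$ in place of $R_i^i$. Note that $\pi^\circ_h\ge\delta_1\cdots\delta_{n-1}$. On $F$, \eqref{eq_consistent} gives $|b_i-b_i^\circ|\le5\theta^3\eta_i/\kappa$ for $i\le n$. The numbers $b_i$, $b_i^\circ$, $1-b_i$ and $1-b_i^\circ$ are all at least $\delta_i$. Taking logarithms and using \eqref{eq_etan}, we obtain
\[
\pi_h\le\theta\pi_h^\circ\qquad\text{and}\qquad\pi_hb_n\ge\theta^{-1}\pi_h^\circ b_n^\circ\qquad\text{on }F.
\]
By \eqref{eq_eta0}, we have $\E_\P[v_n\bm1_F]\ge(1-\eta_0)(s_n-\eta_0)\ge s_n/\theta$. Together with \eqref{eq_etan}, this yields
\[
\kappa\,\E_\P[\pi_hb_nv_n]\ge\kappa\theta^{-2}\pi_h^\circ b_n^\circ s_n=\theta\pi_h^\circ\rho_ns_n+\kappa\theta^{-2}\pi_h^\circ\delta_ns_n\ge\theta\pi_h^\circ\rho_ns_n+4\eta_{n-1}.
\]
On the other hand, $v_{n-1}-v_n\le(w_{n-1}-w_n)\bm1_F+\bm1_{C_{n-1}\setminus F}+\eta_{n-1}$. Therefore
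\[
\E_\P[\pi_h(v_{n-1}-v_n)]\le\theta\pi_h^\circ(s_{n-1}-s_n)+3\eta_{n-1}=\theta\pi_h^\circ\rho_ns_n+3\eta_{n-1}.
\]
Subtracting proves \eqref{eq_dh}. By \eqref{eq_drift}, $Y$ is a supermartingale in its own filtration.

\textit{Step 5: the martingale property.} Suppose that $\Pcal$ admits exact transfers. By \eqref{eq_dh}, there is an exact transfer $c$ for $f=d_h-\eta_{n-1}$, the constant $g=\|f\|$, and $\delta=\eta_{n-1}$. Then $k_h=c+\eta_{n-1}$ is nonnegative and satisfies $\E_\P[k_h]=\E_\P[d_h]$ for all $\P\in\Pcal$. Replace the value $1$ in the first line of \eqref{eq_Y} by the bounded function
\[
1+\frac{z_hk_h}{\pi_h(v_{n-1}-v_n)}.
\]
This adds $z_h\E_\P[k_h]$ to the expectation in \eqref{eq_drift}, which becomes zero. The process is still constant after $\zeta$, and the events $G_h$ are still atoms. So $Y$ is now a martingale in its own filtration.

\textit{Step 6: the crossing probability.} Fix any $\omega$, and let $n^*\le\infty$ be the first $n$ with $\omega\notin C_n$. Put $K=\kappa\sum_{n<n^*}\beta_n$. By \eqref{eq_consistent}, $\sum_{n<n^*}R_n^n(\omega)\le\theta H'+4\eta_0$. Under $\pr_\omega$, the mean of $K+\kappa$ is therefore at most
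\[
\theta^4H'+4\theta^3\eta_0+\tfrac32\kappa\le H-\Delta/2.
\]
Since the $\beta_n$ are independent under $\pr_\omega$, the variance of $K$ is at most $\kappa H$. Chebyshev's inequality gives $\pr_\omega(K+\kappa>H)\le\varepsilon/2$.

If $K+\kappa\le H$, $\zeta<\infty$ and $\zeta\le n^*$, then the history before stage $\zeta$ is solvent, and so $Y_\zeta\ge1$. If $n^*<\infty$, then $\pr_\omega(\zeta\le n^*)=1-\eta_{n^*}\ge1-\varepsilon/2$. If $n^*=\infty$, then $\pr_\omega(\zeta<\infty)=1-\lim_nv_n(\omega)\ge\varphi(\omega)-\varepsilon/2$. In both cases $Y$ reaches $1$ with probability at least $\varphi(\omega)-\varepsilon$.

Finally, choose times $0=t_0<t_1<\cdots$ such that the finitely many functions used up to stage $n$ are $\Fcal_{t_n}$-measurable. Setting $M_t=Y_n/\alpha$ for $t_n\le t<t_{n+1}$ gives the required process.
\end{proof}

\begin{corollary}\label{C_price}
Let $\Pcal$ be the family of all i.i.d.\ laws, or of all exchangeable laws, on an arbitrary observation space. Then martingale tests are complete. Moreover, for every $A\subseteq\Omega$,
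\[
\nu(A)=\inf\Big\{\alpha\in(0,1]\colon\ \sup_M\ \inf_{\omega\in A}\pr_\omega\big(M_t\ge1/\alpha\text{ for some }t\big)=1\Big\},
\]
where $M$ ranges over reduced martingales and the inner infimum is one if $A$ is empty. For an arbitrary family of i.i.d.\ laws, both statements hold with supermartingales.
\end{corollary}

\begin{proof}
Every family of i.i.d.\ laws is estimable, and the family of all of them is also symmetric. So Theorem~\ref{T_complete} applies. By \eqref{eq_h} and \eqref{eq_rich}, the martingales it provides for the full i.i.d.\ family are martingales under all exchangeable laws too. In the formula for $\nu(A)$, the inequality $\le$ is Lemma~\ref{L_easy}. The inequality $\ge$ follows by applying completeness to $\varphi=\bm1_{\{\tau<\infty\}}$.
\end{proof}

Two features of this result cannot be removed, even for coin tossing. Write $\P_p$ for the i.i.d.\ Bernoulli$(p)$ law, and let $\Pcal=\{\P_p\colon p\in[0,1]\}$.

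\begin{remark}[Randomization and $\varepsilon>0$ are needed]
Fix $k\in\N$ and disjoint open intervals $J_n\subset(1/3,2/3)$ with midpoints $p_n$. Divide time into consecutive blocks. Let $B_n$ be the event that the $n$th block starts with $k$ zeros and that the frequency of ones in the rest of the block lies in the middle third of $J_n$. If the blocks are long enough, then
\[
\P_{p_n}(B_n)\ge3^{-k}/2,\qquad\P_p(B_n)\le(2/3)^k\bm1_{J_n}(p)+2^{-n-k}\quad\text{for all }p.
\]
So $A=\bigcup_nB_n$ satisfies $\nu(A)\le(2/3)^k+2^{-k}$, which is arbitrarily small.

Nevertheless, no reduced supermartingale $M$ reaches a level $1/\alpha>1$ with probability one at every $\omega\in A$. Suppose otherwise, and let $Y$ be $\min\{1,\alpha M\}$ stopped on reaching $1$. Let $z=\sup_t\operatorname{ess\,sup}(1-Y_t)>0$. This number is the same under all $\oP_p$ with $0<p<1$, since these laws are equivalent up to any finite time. Given $t$, take $n>t$, so that $B_n$ is independent of $M_0,\dots,M_t$. Then
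\[
1-Y_t\le\E_{\oP_{p_n}}[1-Y_\infty\mid M_0,\dots,M_t]\le(1-3^{-k}/2)\,z
\]
almost surely. This contradicts the definition of $z$.
\end{remark}

\begin{remark}[Martingales need a delay]
The following comes from the gap between i.i.d.\ and exchangeability probabilities discussed in \cite{vovk}. Let $B$ be the event that exactly half of the first $2n$ tosses are ones. Then $\nu(B)\to0$ as $n\to\infty$. But an $\Fcal_{2n}$-measurable function with mean zero under every $\P_p$ has mean zero given $B$. So up to time $2n$, every reduced martingale remains a martingale given $B$. In particular, its probability of reaching $1/\alpha$ by time $2n$ is at most $\alpha$ at some point of $B$.
\end{remark}

\subsection{A necessary and sufficient condition under invariance}

Theorem~\ref{T_null} holds for all the invariance hypotheses of Example~\ref{ex_finite}. Completeness divides them into two classes.

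\begin{theorem}\label{T_dichotomy}
In the setting of Example~\ref{ex_finite}, the following are equivalent:
\begin{enumerate}
\item\label{d1} martingale tests are complete for $\Pcal_\Gamma$;
\item\label{d2} supermartingale tests are complete for $\Pcal_\Gamma$;
\item\label{d3} the set of ergodic laws is weakly closed.
\end{enumerate}
\end{theorem}

To build a test that cannot be matched, we need to spend the unused level of a test under one ergodic law without exceeding the level under any other law. The next lemma does this.

\begin{lemma}\label{L_matching}
Let $\P\in\Pcal_\Gamma$ be ergodic and let $\delta>0$. Let $g,k\in\Bcal$ satisfy $g\ge0$ and $\E_\Q[k]>0$ for all $\Q\in\Pcal_\Gamma$. Then there is $\psi\in\Bcal$ with $0\le\psi\le g$ such that
\[
\E_\Q[\psi]<\E_\Q[k]\quad\text{for all }\Q\in\Pcal_\Gamma,\qquad\E_\P[\psi]>\min\{\E_\P[g],\E_\P[k]\}-\delta.
\]
\end{lemma}

\begin{proof}
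Denote the minimum by $m$, and suppose that no such $\psi$ exists. Consider the convex set of pairs
\[
\big(\Q\mapsto\E_\Q[k-\psi],\ \ \E_\P[\psi]-m+\delta\big),\qquad\psi\in\Bcal,\ 0\le\psi\le g.
\]
It misses the open cone of strictly positive elements of $C(\Pcal_\Gamma)\times\R$. Separate the two sets by a finite measure on $\Pcal_\Gamma$ and a number $s\ge0$, not both zero. Let $\mu$ be the corresponding mixture of invariant laws. Then
\[
\mu(k-\psi)+s\big(\E_\P[\psi]-m+\delta\big)\le0\qquad\text{whenever }0\le\psi\le g.
\]
Taking $\psi=0$ shows that $s>0$, so we may assume $s=1$. Taking the supremum over $\psi$ gives
\[
\mu(k)+(\P-\mu)^+(g)\le m-\delta.
\]
The measure $\P\wedge\mu$ is invariant by \eqref{eq_lattice} and is dominated by the extreme point $\P$. It therefore equals $r\P$ for some $r\in[0,1]$. Hence $(\P-\mu)^+=(1-r)\P$. Also $\mu(k)\ge r\E_\P[k]$, because $\mu-r\P$ is positive and invariant. The left-hand side of the last display is thus at least $m$, a contradiction.
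\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_dichotomy}]
Clearly \ref{d1} implies \ref{d2}. If \ref{d3} holds, then the ergodic laws form a symmetric family that is estimable by Lemma~\ref{L_estimable}. Theorem~\ref{T_complete} provides martingales for this family. By \eqref{eq_h} and \eqref{eq_rich}, they are martingales for all of $\Pcal_\Gamma$. Thus \ref{d3} implies \ref{d1}.

Now suppose that ergodic laws $\P_j$ converge to a law $\P$ that is not ergodic. We show that \ref{d2} fails.

\textit{Step 1: splitting the limit.} Write $\P=(\Q_1+\Q_2)/2$ with distinct $\Q_1,\Q_2\in\Pcal_\Gamma$, and let $S=\{d\Q_1/d\P>1\}$. Then $m=\min\{\P(S),\P(S^c)\}$ lies in $(0,1/2]$. The invariant measures $\P\wedge n(\Q_1-\P)^+$ increase to the restriction of $\P$ to $S$. So $\P'=\P(\,\cdot\mid S)$ belongs to $\Pcal_\Gamma$. Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq_small}
4\delta+\sqrt\delta+3\sqrt\delta/m<m/2,
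\end{equation}
and choose $D\in\bigcup_t\Fcal_t$ with $\P(D\triangle S)\le\delta$.

\textit{Step 2: the test.} Let $\psi_0=0$. Given $\psi_{j-1}$, apply Lemma~\ref{L_matching} to $\P_j$ with $g=\bm1_D-\psi_{j-1}$ and $k=\bm1_{D^c}+\delta-\psi_{j-1}$. Add the resulting function to $\psi_{j-1}$ to obtain $\psi_j$. By induction, $0\le\psi_{j-1}\le\psi_j\le\bm1_D$ and
\[
\E_\Q[\psi_j]<\Q(D^c)+\delta\quad\text{for all }\Q\in\Pcal_\Gamma,\qquad\E_{\P_j}[\psi_j]\ge\min\{\P_j(D),\P_j(D^c)\}-\delta.
\]
Hence $\varphi=\frac12(\bm1_D+\lim_j\psi_j)$ is a test of level $\alpha=(1+\delta)/2$.

Suppose that a reduced supermartingale $M$ satisfies \eqref{eq_complete} with $\varepsilon=\delta$. Let $Y$ be $\min\{1,\alpha M\}$ stopped on reaching $1$, and let $W$ be the event that it reaches $1$. Since $\P_j(D)\to\P(D)$,
\begin{equation}\label{eq_lower}
\liminf_j\oP_j(D\cap W)\ge\liminf_j\E_{\P_j}[\varphi\bm1_D]-\delta\ge\frac{\P(S)+m}2-\frac{5\delta}2.
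\end{equation}

\textit{Step 3: the wealth on $D$ is spent in bounded time.} We have $\varphi\ge\frac12\bm1_D$ and $\P'(D)\ge1-\delta/m$. So $\oP{}'(W)\ge\frac12-\delta/m$, and we can choose $t$ with $\oP{}'(Y_t=1)\ge\frac12-2\delta/m$. The mean of $Y_t$ under $\oP{}'$ is at most $\alpha$. Hence the mean of $Y_t\bm1_{\{Y_t<1\}}$ is at most $3\delta/m$. Markov's inequality gives $\oP{}'(Y_t>\sqrt\delta)\le\alpha+3\sqrt\delta/m$, and therefore
\[
\oP\big(D\cap\{Y_t>\sqrt\delta\}\big)\le\delta+\P(S)\Big(\alpha+\frac{3\sqrt\delta}m\Big).
\]
The left-hand side is the $\P$-mean of a function in $\Bcal$. It is thus the limit of the corresponding probabilities under $\oP_j$. Moreover, optional stopping gives $\oP_j(W\cap\{Y_t\le\sqrt\delta\})\le\sqrt\delta$. We conclude that
\[
\limsup_j\oP_j(D\cap W)\le\frac{\P(S)}2+\frac{3\delta}2+\frac{3\sqrt\delta}m+\sqrt\delta.
\]
Together with \eqref{eq_lower}, this contradicts \eqref{eq_small}.
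\end{proof}

For example, completeness fails for stationary binary sequences. The stationary law that alternates between runs of $j$ zeros and $j$ ones is ergodic. As $j\to\infty$, it converges to the equal mixture of the two constant sequences, which is not ergodic.

More generally, let $G$ be a countably infinite group. Suppose that a binary field $(X_g)_{g\in G}$ is observed one site at a time, in a fixed order. Glasner and Weiss \cite{gw} proved that the ergodic translation-invariant laws on $\{0,1\}^G$ form a closed set if $G$ has Kazhdan's property~(T), and are dense among the invariant laws otherwise. Combining this with Theorems~\ref{T_null} and~\ref{T_dichotomy} gives the following.

\begin{corollary}
For the hypothesis that $(X_g)_{g\in G}$ is translation invariant, every $\nu$-nullset is witnessed by a reduced martingale. Martingale tests are complete if and only if $G$ has property~\textup{(T)}.
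\end{corollary}

\section{Summary}

This paper asked how much of Ville's theorem survives, with martingales, under a composite hypothesis. Once the gambler may randomize and reduce the filtration, three behaviors occur. For exchangeability, martingales characterize the nullsets of the inverse capital measure and also reproduce every sequential test at its exact level. The same is true of supermartingales for any family of i.i.d.\ laws. For stationarity, martingales still characterize the nullsets, but some tests cannot be reproduced. For the family behind the first Borel--Cantelli lemma, even the characterization of nullsets requires e-processes.

Among invariance hypotheses on a finite alphabet only the first two behaviors occur, and the closedness of the set of ergodic laws decides between them. We have not characterized all families for which the conclusion of Theorem~\ref{T_null} holds. That question remains open, as does that of the shortest possible delay in Theorem~\ref{T_complete}.

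\end{document}
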